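\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\NTPT}{\operatorname{NTP}_{2}}
\newcommand{\TPT}{\operatorname{TP}_{2}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\seq}[2]{\left\langle #1 \mid #2\right\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

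\begin{document}

\title{Forking and dividing over arbitrary sets in $\NTPT$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an $\NTPT$ theory, a formula which forks over an
arbitrary set is a disjunction of two formulas which divide over that
set. The number two is optimal. We deduce that, over any base, forking
and dividing agree for complete types whose domain contains a
sufficiently saturated model, and that forking satisfies the chain
condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

A formula forks over a set $A$ when finitely many formulas dividing over
$A$ cover it. Chernikov and Kaplan \cite{CK} proved that in an $\NTPT$
theory one dividing formula is enough, provided that $A$ is an
\emph{extension base}, i.e.\ that no type over $A$ forks over $A$. All
models are extension bases. The subsequent theory of forking in $\NTPT$,
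notably \cite{BYC} and \cite{Sim}, was developed under the same
hypothesis on $A$.

This hypothesis fails in very tame structures, such as a circular order
with $A=\emptyset$. There is even an $\omega$-categorical monadically
dependent theory in which it fails for every finite set \cite{Che26}. In
such cases one dividing formula is not enough, and it is natural to ask
how many are needed. To our knowledge no bound has been recorded, even
for dependent theories.

\subsection*{Main results}

The answer does not depend on the theory, on the base, or on the number
of variables.

\begin{thm}\label{thm:main}
Let $T$ be $\NTPT$ and let $A$ be any set. A formula forks over $A$ iff
it is equivalent to a disjunction of two formulas, each of which divides
over $A$.
\end{thm}

Together with \cite{CK}, this determines the optimal number for every
base. It is one if $A$ is an extension base. Otherwise it is two, since
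then some consistent formula over $A$ forks over $A$, and such a formula
cannot divide over $A$.

The decomposition can be made uniform: forking over $A$ is controlled by
two fixed models.

\begin{thm}\label{thm:general}
Let $T$ be $\NTPT$, let $A$ be any set, and let $B\supseteq A$ be an
$(|A|+|T|)^{+}$-saturated model. There are models $M,N\subseteq B$, both
containing $A$, such that:
\begin{enumerate}
\item A global type forks over $A$ iff it forks over $M$ or over $N$.
\item A formula $\varphi(x,b)$, with $b$ arbitrary, forks over $A$ iff
there is a formula $\theta(x)$ over $B$ such that $\theta(x)$ divides
over $N$ and $\varphi(x,b)\wedge\neg\theta(x)$ divides over $M$.
\end{enumerate}
\end{thm}

As the only extra parameters come from $B$, we get an actual equality of
forking and dividing.

\begin{cor}\label{cor:types}
Let $T,A,B$ be as above. A complete type over any set containing $B$
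forks over $A$ iff it divides over $A$.
\end{cor}

\subsection*{The idea of the proof}

Over an extension base one can pass to a model which is independent from
all the parameters in sight. Over a general set there is no such model,
and there may be no Morley sequences either. So we use \cite{CK} and
\cite{BYC} only over models, and compare forking over different models.

The first step is a substitute for right transitivity
(Theorem~\ref{thm:change}): if a global type does not fork over one
model, then its restriction to a fixed small set decides whether it forks
over another. In a dependent theory this is clear from invariance. In
general it rests on a ``colouring lemma'', which builds a $\TPT$ array by
choosing the realizations of the paths one at a time while moving the
rows.

In the second step we take any model $M\supseteq A$ and choose the type
of $N$ from a minimal $\Aut(\C/A)$-flow. Suppose that a type forks over
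$A$, but neither over $M$ nor over $N$. Minimality lets us repeat this
configuration along an $N$-indiscernible sequence in which each copy of
the dividing formula divides over the later copies of $M$. The chain
condition over $N$ and the first step then give a contradiction.

\subsection*{Applications}

In Section~\ref{sec:cor} we remove the extension base hypothesis from the
chain condition and the independence theorem of Ben Yaacov and Chernikov
\cite{BYC}. We also show that in a definable group, strong $f$-genericity
can be tested on two translates. Section~\ref{sec:opt} contains three
examples. They show that Corollary~\ref{cor:types} needs some saturation,
that one formula does not suffice even if the types involved have
invariant extensions, and that outside $\NTPT$ there may be no bound at
all.

\subsection*{Further remarks}

The theorem of \cite{CK} has been extended in other directions. It was
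localized to $\NTPT$ types over models in \cite{Che14}. Analogues for
Kim-forking were proved for $\operatorname{NSOP}_{1}$ theories in
\cite{KR}, and for theories without the comb tree property in
\cite{Mut,KL,Han23}. These results are over models or invariance bases,
all of which are extension bases.

\section{Preliminaries}

\subsection*{Notation}

We work in a monster model $\C$ of a complete theory $T$. Sets, tuples
and models are small, and a global type is a complete type over $\C$.
Tuples may be infinite, and we regard a set as a tuple by fixing an
enumeration. The variable $x$ is always a finite tuple. We write
$a\ind_{A}b$ if $\tp(a/Ab)$ does not fork over $A$. If $t$ is an
$A$-invariant global type and $C\supseteq A$, then
$c_{0}\ldots c_{n-1}\models t^{(n)}|_{C}$ means that
$c_{i}\models t|_{Cc_{<i}}$ for all $i<n$. This defines an $A$-invariant
global type $t^{(n)}$.

\subsection*{Dividing and forking}

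A formula $\psi(x,c)$ \emph{$k$-divides} over $A$ if there are
$c_{i}\equiv_{A}c$, for $i<\omega$, such that
$\{\psi(x,c_{i})\mid i<\omega\}$ is $k$-inconsistent. It \emph{divides}
if it $k$-divides for some $k$; in particular inconsistent formulas
divide. It \emph{forks} if it implies a finite disjunction of dividing
formulas. A partial type divides (forks) if a finite conjunction of its
members does.

We use the following standard facts freely (see \cite[Section 2]{CK}). A
global type forks over $A$ iff it divides over $A$. A partial type which
does not fork over $A$ extends to a global type which does not fork over
$A$. The relation $\ind$ satisfies monotonicity, base monotonicity and
left transitivity. In particular,
\begin{equation}\label{eq:trans}
\text{if }A\subseteq C,\quad a\ind_{A}Cb\quad\text{and}\quad C\ind_{A}b,
\quad\text{then}\quad aC\ind_{A}b.
\end{equation}

\begin{rem}\label{rem:kdiv}
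Fix $\psi(x,y)$ and $k$.
\begin{enumerate}
\item ``$\psi(x,c)$ $k$-divides over $u$'' is a type-definable condition
on the pair of tuples $(c,u)$.
\item Suppose that $\psi(x,c)$ $k$-divides over $A$, and let
$F\supseteq A$. Then $\psi(x,c')$ $k$-divides over $F$ for some
$c'\equiv_{A}c$. Indeed, by Ramsey and compactness the witnessing
sequence can be made indiscernible over $F$.
\end{enumerate}
\end{rem}

\subsection*{$\NTPT$ theories}

\begin{defn}
A formula $\varphi(x,y)$ has $\TPT$ if there are $k<\omega$ and an array
$\seq{b_{j}^{r}}{r,j<\omega}$ such that each row
$\{\varphi(x,b_{j}^{r})\mid j<\omega\}$ is $k$-inconsistent and each path
$\{\varphi(x,b_{\eta(r)}^{r})\mid r<\omega\}$, for
$\eta:\omega\to\omega$, is consistent. $T$ is $\NTPT$ if no formula has
$\TPT$.
\end{defn}

\emph{From here until the end of Section~\ref{sec:cor}, $T$ is $\NTPT$.}
The next two facts are all that the main proof uses about such theories.
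By compactness, they hold for infinite tuples as well.

\begin{fact}[{\cite[Theorem 1.2, Lemmas 3.17 and 3.14]{CK}}]\label{fac:CK}
Let $M$ be a model.
\begin{enumerate}
\item A formula forks over $M$ iff it divides over $M$.
\item (Left extension) If $a\ind_{M}b$, then for every $c$ there is
$c'\equiv_{Ma}c$ with $ac'\ind_{M}b$.
\item Every type over $M$ has a global extension $s$ which is
\emph{strictly invariant} over $M$. This means that $s$ is $M$-invariant
and that $C\ind_{M}c$ whenever $c\models s|_{MC}$.
\item If $t\supseteq\tp(c/M)$ is strictly invariant over $M$ and
$\psi(x,c)$ divides over $M$, then for some $n$ and
$c_{0}\ldots c_{n-1}\models t^{(n)}|_{M}$, the formula
$\bigwedge_{l<n}\psi(x,c_{l})$ is inconsistent.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorems 2.9 and 3.3]{BYC}}]\label{fac:BYC}
Let $M$ be a model.
\begin{enumerate}
\item (Chain condition) If $\seq{b_{i}}{i<\omega}$ is indiscernible over
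$M$ and the partial type $\pi(x,b_{0})$ does not fork over $M$, then
neither does $\bigcup_{i}\pi(x,b_{i})$.
\item (Independence theorem) If $c\ind_{M}ab$, $a\ind_{M}bb'$ and
$b\equiv_{M}b'$, then there is $c'$ with $c'\ind_{M}ab'$,
$c'a\equiv_{M}ca$ and $c'b'\equiv_{M}cb$.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:rows}
Suppose that $M$ is a model, $M\subseteq D$ and $D\ind_{M}b$. Then there
are $b_{j}\equiv_{D}b$, for $j<\omega$, with $Db_{<j}\ind_{M}b_{j}$.
Indeed, given $b_{<j}$, left extension yields $b'_{<j}\equiv_{D}b_{<j}$
with $Db'_{<j}\ind_{M}b$, and we choose $b_{j}$ so that
$b_{<j}b_{j}\equiv_{D}b'_{<j}b$.
\end{rem}

The next lemma is a form of Simon's amalgamation theorem \cite{Sim}. We
include a short derivation.

\begin{lem}\label{lem:move}
Suppose that $\pi(x,a)\cup\{\varphi(x,b)\}$ does not fork over a model
$M$. If $b'\equiv_{M}b$ and $a\ind_{M}b'$, then
$\pi(x,a)\cup\{\varphi(x,b')\}$ does not fork over $M$.
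\end{lem}

\begin{proof}
We may assume that $\pi$ is a single formula. For a large cardinal
$\lambda$, choose $\seq{a_{i}b_{i}}{i<\lambda}$ inductively so that
$a_{i}\equiv_{Mb'}a$, $a_{i}\ind_{M}b'b_{<i}$ and
$a_{i}b_{i}\equiv_{M}ab$. By Erd\H{o}s--Rado there are $i<j$ such that
$a_{i}b_{i},a_{j}b_{j}$ start an $M$-indiscernible sequence. By the chain
condition, $\pi(x,a_{j})\wedge\varphi(x,b_{i})$ does not fork over $M$.
Since $a_{j}\ind_{M}b_{i}b'$, the independence theorem shows that
$\pi(x,a_{j})\wedge\varphi(x,b')$ does not fork over $M$. Finally,
$a_{j}b'\equiv_{M}ab'$.
\end{proof}

\section{Main results}

\subsection{The colouring lemma}

\begin{defn}
A \emph{rule over $D$} is a relation $R(a,C)$, between tuples $a$ of the
sort of $x$ and sets $C\supseteq D$, such that:
\begin{itemize}
\item $R$ is invariant under $\Aut(\C/D)$;
\item if $R(a,C)$ and $D\subseteq C'\subseteq C$, then $R(a,C')$;
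\item for every $C\supseteq D$ there is $a$ with $R(a,C)$.
\end{itemize}
An \emph{$R$-sequence over $C$} is a finite sequence $\seq{a_{i}}{i<h}$
with $R(a_{i},Ca_{<i})$ for all $i<h$.
\end{defn}

\begin{lem}\label{lem:colour}
Let $M\subseteq D$, where $M$ is a model, and let $R$ be a rule over $D$.
Let $\varphi(x,y)$ and $\chi(x,z)$ be formulas, and let
$\seq{b_{j}}{j<\omega}$ and $d$ be tuples. Assume:
\begin{enumerate}[(A)]
\item For all $j$, $b_{j}\equiv_{M}b_{0}$ and $Db_{<j}\ind_{M}b_{j}$.
\item If $R(a,C)$, then for some $b'\equiv_{M}b_{0}$ the partial type
$\tp(a/C)\cup\{\varphi(x,b')\}$ does not fork over $M$.
\item For every $j$ and every $R$-sequence $\seq{a_{i}}{i<h}$ over
$Db_{<j}$, there is $d'\equiv_{Db_{<j}}d$ such that $\chi(a_{i},d')$
holds for all $i<h$.
\end{enumerate}
Then $\varphi(x,b_{j})\wedge\chi(x,d)$ is consistent for some $j$.
\end{lem}

\begin{proof}
Suppose not. We show that $\varphi(x,y)\wedge\chi(x,z)$ has $\TPT$. By
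compactness it is enough to find, for each $m$, an $m\times m$ array with
$2$-inconsistent rows and consistent paths.

Let $\eta_{0},\ldots,\eta_{h-1}$ list all functions from $m$ to $m$. We
think of $\eta_{i}(r)$ as the colour which row $r$ gives to $i$. By
induction on $i\leq h$ we find tuples $a_{<i}$ and, for each $r<m$, a
sequence $\bar{b}^{r}=\seq{b_{j}^{r}}{j<m}$ such that:
\begin{enumerate}
\item $\bar{b}^{r}\equiv_{D}b_{<m}$;
\item $a_{<i}\ind_{M}D\bar{b}^{r}$;
\item if $l<i$ and $j=\eta_{l}(r)$, then $\varphi(a_{l},b_{j}^{r})$ and
$R(a_{l},Da_{<l}b_{<j}^{r})$ hold.
\end{enumerate}
The sequences $\bar{b}^{r}$ will change from step to step. Note that
(1)--(3) depend only on $\tp(a_{<i}\bar{b}^{r}/D)$. For $i=0$ let
$\bar{b}^{r}=b_{<m}$.

Given the data for some $i<h$, choose $a_{i}$ with
$R(a_{i},Da_{<i}\bar{b}^{0}\ldots\bar{b}^{m-1})$. Now treat each $r<m$
separately. Put $j=\eta_{i}(r)$ and $C=Da_{<i}b_{<j}^{r}$, so that
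$R(a_{i},C)$. By (1), (2), (A) and \eqref{eq:trans} we have
$C\ind_{M}b_{j}^{r}$. So by (B) and Lemma~\ref{lem:move},
\[
\tp(a_{i}/C)\cup\{\varphi(x,b_{j}^{r})\}
\]
does not fork over $M$. Let $a'$ realize it with
$a'\ind_{M}Da_{<i}\bar{b}^{r}$. Take $\tau\in\Aut(\C/C)$ with
$\tau(a')=a_{i}$, and replace $\bar{b}^{r}$ by $\tau(\bar{b}^{r})$.

As $\tau$ fixes $Da_{<i}$, the conditions for $i$ still hold. As it also
fixes $b_{<j}^{r}$, condition (3) now holds for $l=i$ too. Moreover
$a_{i}\ind_{M}Da_{<i}\bar{b}^{r}$, so left transitivity gives (2) for
$i+1$. This completes the induction.

Consider the data for $i=h$, and fix $r,j<m$. By (3), the $a_{l}$ with
$\eta_{l}(r)=j$ form an $R$-sequence over $Db_{<j}^{r}$. By (1), (C) and
the invariance of $R$, there is $d_{j}^{r}$ such that
\[
b_{<j}^{r}d_{j}^{r}\equiv_{D}b_{<j}d\qquad\text{and}\qquad
\chi(a_{l},d_{j}^{r})\text{ holds whenever }\eta_{l}(r)=j.
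\]
Our array is $\varphi(x,b_{j}^{r})\wedge\chi(x,d_{j}^{r})$, for $r,j<m$.
The path $\eta_{l}$ is realized by $a_{l}$. If $j'<j$, then
$b_{j'}^{r}d_{j}^{r}\equiv b_{j'}d$, so
$\varphi(x,b_{j'}^{r})\wedge\chi(x,d_{j}^{r})$ is inconsistent. Hence the
rows are $2$-inconsistent.
\end{proof}

\subsection{Changing the base model}

The goal of this subsection is the following theorem.

\begin{thm}\label{thm:change}
Let $M$ and $N$ be models, and let $B\supseteq MN$ be an
$(|M|+|N|+|T|)^{+}$-saturated model. Suppose that the global type $p(x)$
does not fork over $M$, and that $p|_{B}$ does not divide over $N$. Then
$p$ does not fork over $N$.
\end{thm}

\begin{defn}
A formula $\psi(x,c)$ is \emph{compatible over $M$} with a global type
$q(x)$ if for every $\theta(x,e)\in q$ there is $c'\equiv_{M}c$ such that
$\theta(x,e)\wedge\psi(x,c')$ does not fork over $M$.
\end{defn}

\begin{prop}\label{prop:compatible}
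Let $N\subseteq M$ be models, and let $q(x)$ be a global type which does
not fork over $N$. If $\psi(x,c)$ is compatible with $q$ over $M$, then
$\psi(x,c)$ does not divide over $N$.
\end{prop}

We prove the proposition through three claims, keeping $N,M,q$ and
$\psi(x,c)$ fixed. For finite sequences $\bar{x}=\seq{x_{i}}{i<h}$ and
$d=\seq{c_{l}}{l<n}$ of any lengths, write
\[
\Psi(\bar{x};d)=\bigwedge_{i<h,\ l<n}\psi(x_{i},c_{l}).
\]
For $C\supseteq M$, call $\bar{a}=\seq{a_{i}}{i<h}$ a \emph{$q$-sequence
over $C$} if for each $i$ there is $\sigma_{i}\in\Aut(\C/M)$ with
$a_{i}\models(\sigma_{i}q)|_{Ca_{<i}}$. This notion is invariant under
$\Aut(\C/M)$, and is preserved when $C$ is replaced by a subset
containing $M$. If $\bar{a}$ is a $q$-sequence over $C$ and $\bar{a}'$ is
one over $C\bar{a}$, then their concatenation is one over $C$.

\begin{claim}\label{cla:seq}
Let $\bar{a}$ be a $q$-sequence over $C$.
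\begin{enumerate}
\item $\bar{a}\ind_{N}C$.
\item For every $C'\supseteq C$, some $\bar{a}'\equiv_{C}\bar{a}$ is a
$q$-sequence over $C'$.
\item For some $c'\equiv_{M}c$, the partial type
$\tp(\bar{a}/C)\cup\{\Psi(\bar{x};c')\}$ does not fork over $M$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) follows by left transitivity, as no $\sigma_{i}q$ forks over $N$.

(2): Given $a'_{<i}\equiv_{C}a_{<i}$, take $\tau\in\Aut(\C/C)$ sending
$a_{<i}$ to $a'_{<i}$, and let
$a'_{i}\models(\tau\sigma_{i}q)|_{C'a'_{<i}}$.

(3): Choose $c'\equiv_{M}c$ with $C\ind_{M}c'$. Suppose we have
$a'_{<i}\equiv_{C}a_{<i}$ with $a'_{<i}\ind_{M}Cc'$ and
$\Psi(a'_{<i};c')$, and let $\tau$ be as in (2). By \eqref{eq:trans},
$Ca'_{<i}\ind_{M}c'$. The formula $\psi(x,c)$ is compatible over $M$ with
$\tau\sigma_{i}q$. So by Lemma~\ref{lem:move},
$(\tau\sigma_{i}q)|_{Ca'_{<i}}\cup\{\psi(x,c')\}$ does not fork over $M$.
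Let $a'_{i}$ realize it with $a'_{i}\ind_{M}Ca'_{<i}c'$. By left
transitivity $a'_{\leq i}\ind_{M}Cc'$, and we can continue.
\end{proof}

Let $s$ be a global extension of $\tp(Mc/N)$ which is strictly invariant
over $N$, and let $t$ be its restriction to the variables of $c$. Then
$t$ is strictly invariant over $N$ as well. Say that a formula
$\theta(\bar{x},e)$ is \emph{attained} if, for some $e'\equiv_{N}e$,
there is a $q$-sequence over $Me'$ satisfying $\theta(\bar{x},e')$. We
shall prove the following by induction on $n$, simultaneously for all
lengths of $\bar{x}$:
\begin{itemize}
\item[$(*)_{n}$] If $\theta(\bar{x},e)$ is attained and
$d\models t^{(n)}|_{Ne}$, then $\theta(\bar{x},e)\wedge\Psi(\bar{x};d)$
is consistent.
\end{itemize}
The case $n=0$ is clear. The induction step uses the colouring lemma
twice, first over $M$ and then over $N$.

\begin{claim}\label{cla:overM}
Assume $(*)_{n}$. Suppose that $C\supseteq M$, $C\ind_{M}c$ and
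$d\models t^{(n)}|_{Cc}$. Then for every $q$-sequence $\bar{a}$ over $C$,
the set $\tp(\bar{a}/C)\cup\{\Psi(\bar{x};cd)\}$ is consistent.
\end{claim}

\begin{proof}
Fix $\theta(\bar{x},e)\in\tp(\bar{a}/C)$. By Remark~\ref{rem:rows} there
are $c_{j}\equiv_{C}c$, for $j<\omega$, with $Cc_{<j}\ind_{M}c_{j}$. Let
$d^{*}\models t^{(n)}|_{Cc_{<\omega}}$. Let $R(\bar{a}',C')$ say that
$\bar{a}'\equiv_{C}\bar{a}$ and that $\bar{a}'$ is a $q$-sequence over
$C'$. By Claim~\ref{cla:seq}(2), $R$ is a rule over $C$.

We apply Lemma~\ref{lem:colour} in the variable $\bar{x}$, to the model
$M$ and the set $D=C$. The role of $\varphi(x,b_{j})$ is played by
$\Psi(\bar{x};c_{j})$, and that of $\chi(x,d)$ by
$\theta(\bar{x},e)\wedge\Psi(\bar{x};d^{*})$. Condition (A) holds by
construction, and (B) is Claim~\ref{cla:seq}(3).

For (C), take an $R$-sequence over $Cc_{<j}$. Each of its terms satisfies
$\theta(\bar{x},e)$, and $e$ lies in $C$. The concatenation $\bar{w}$ of
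its terms is a $q$-sequence over $Cc_{<j}$, so every formula in
$\tp(\bar{w}/Cc_{<j})$ is attained. By $(*)_{n}$ and compactness, some
conjugate of $\bar{w}$ over $Cc_{<j}$ satisfies
$\Psi(\,\cdot\,;d^{*})$. Equivalently, $\Psi(\bar{w};d')$ holds for some
$d'\equiv_{Cc_{<j}}d^{*}$. This is (C).

Hence $\theta(\bar{x},e)\wedge\Psi(\bar{x};c_{j}d^{*})$ is consistent for
some $j$. Since $t^{(n)}$ is invariant over $N\subseteq C$, we have
$c_{j}d^{*}\equiv_{C}cd$. So $\theta(\bar{x},e)\wedge\Psi(\bar{x};cd)$ is
consistent.
\end{proof}

\begin{claim}\label{cla:overN}
$(*)_{n}$ implies $(*)_{n+1}$.
\end{claim}

\begin{proof}
Let $\theta(\bar{x},e)$ be attained. By Remark~\ref{rem:rows} there is
$\bar{e}=\seq{e_{j}}{j<\omega}$ with $e_{j}\equiv_{N}e$ and
$e_{<j}\ind_{N}e_{j}$. After moving $\bar{e}$ by an automorphism over
$N$, we may assume that $Mc\models s|_{N\bar{e}}$. Then
$M\ind_{N}\bar{e}$ by invariance of $s$, and $\bar{e}\ind_{N}Mc$ by
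strictness. Using \eqref{eq:trans} and base monotonicity respectively, we
get
\begin{equation}\label{eq:two}
Me_{<j}\ind_{N}e_{j}\qquad\text{and}\qquad Me_{<j}\ind_{M}c
\qquad\text{for all }j.
\end{equation}
Let $d\models t^{(n)}|_{M\bar{e}c}$, so that
$cd\models t^{(n+1)}|_{N\bar{e}}$.

Let $R(\bar{a},C)$ say that $\bar{a}$ is a $q$-sequence over $C$ and
that, for some $e'\equiv_{N}e$, the partial type
$\tp(\bar{a}/C)\cup\{\theta(\bar{x},e')\}$ does not fork over $N$. This
is a rule over $M$. Only existence needs an argument. Given
$C\supseteq M$, let $e'$ witness that $\theta(\bar{x},e)$ is attained. By
Claim~\ref{cla:seq}(2), some $q$-sequence $\bar{a}$ over $Ce'$ satisfies
$\theta(\bar{x},e')$. By Claim~\ref{cla:seq}(1) we have
$\bar{a}\ind_{N}Ce'$, so $R(\bar{a},C)$.

Now apply Lemma~\ref{lem:colour} to the model $N$ and the set $D=M$. The
role of $\varphi(x,b_{j})$ is played by $\theta(\bar{x},e_{j})$, and that
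of $\chi(x,d)$ by $\Psi(\bar{x};cd)$. Condition (A) is the first half of
\eqref{eq:two}, and (B) is part of the definition of $R$. The
concatenation of an $R$-sequence over $Me_{<j}$ is a $q$-sequence over
$Me_{<j}$. So (C) follows from Claim~\ref{cla:overM} with $C=Me_{<j}$,
which applies by the second half of \eqref{eq:two}.

Hence $\theta(\bar{x},e_{j})\wedge\Psi(\bar{x};cd)$ is consistent for
some $j$. As $e_{j}\equiv_{N}e$ and $t^{(n+1)}$ is invariant over $N$,
this proves $(*)_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compatible}]
The formula $x=x$ is attained. So by $(*)_{n}$, the formula
$\bigwedge_{l<n}\psi(x,c_{l})$ is consistent for every $n$ and
$c_{0}\ldots c_{n-1}\models t^{(n)}|_{N}$. Now use Fact~\ref{fac:CK}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Enlarging $M$ inside $B$, we may assume that $N\subseteq M$ and that $B$
is $|M|^{+}$-saturated. Let $\Sigma(x)$ be the set of formulas
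$\theta(x,e)$, with $e$ a finite tuple from $\C$, such that
$\theta(x,e')\in p$ for all $e'\equiv_{M}e$ in $B$. The parameters of any
finite part of $\Sigma$ can be moved into $B$ by an automorphism over
$M$, which sends that part into $p$. So $\Sigma$ extends to a global type
$q$.

Let $\theta(x,e)\in q$. Then $\neg\theta(x,e)\notin\Sigma$, so
$\theta(x,e')\in p|_{B}$ for some $e'\equiv_{M}e$. In particular
$\theta(x,e)$ does not divide over $N$. Moreover, for any
$\psi(x,c)\in p$, the formula $\theta(x,e')\wedge\psi(x,c)$ lies in $p$
and so does not fork over $M$.

Thus $q$ does not fork over $N$, and every formula of $p$ is compatible
with $q$ over $M$. By Proposition~\ref{prop:compatible}, no formula of
$p$ divides over $N$.
\end{proof}

\subsection{Almost periodic types}

Fix an arbitrary set $A$. The group $\Aut(\C/A)$ acts by homeomorphisms
on the compact space of global types in any given tuple of variables.

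\begin{defn}
A global type is \emph{almost periodic} if it lies in a minimal non-empty
closed $\Aut(\C/A)$-invariant set of global types. Given models
$M,N\supseteq A$, we say that $N$ is \emph{opposite} to $M$ if
$\tp(N/M)$ has an almost periodic global extension which does not fork
over $M$.
\end{defn}

\begin{lem}\label{lem:opposite}
For every model $M\supseteq A$ there is $N\equiv_{A}M$ which is opposite
to $M$.
\end{lem}

\begin{proof}
By Zorn's lemma and compactness, there is a minimal non-empty closed
invariant set $Y$ of global extensions of $\tp(M/A)$. Suppose that every
member of $Y$ forks over $M$. By compactness, a single formula
$\delta(y,e)$ which forks over $M$ lies in every member of $Y$. As $Y$ is
invariant, so do all conjugates of $\delta(y,e)$ over $A$. This is
impossible, because $\delta(y,e)$ divides over $M$ by
Fact~\ref{fac:CK}(1). So some $s\in Y$ does not fork over $M$, and we
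take $N\models s|_{M}$.
\end{proof}

The next lemma is where minimality is used. It holds in any theory.

\begin{lem}\label{lem:recur}
Let $s(y)$ be almost periodic. Suppose that $M,N\supseteq A$, that
$N\models s|_{Mc}$, and that $\psi(x,c)$ $k$-divides over $A$. Then there
are $M_{j}c_{j}\equiv_{N}Mc$, for $j<\omega$, such that $\psi(x,c_{i})$
$k$-divides over $M_{j}$ whenever $i<j$.
\end{lem}

\begin{proof}
Let $Y$ be the minimal closed invariant set containing $s$, and fix a
formula $\delta(y,z)\in\tp(N,Mc/A)$. A \emph{chain} for a type $r\in Y$
is a sequence $\seq{M_{j}c_{j}}{j<n}$ of conjugates of $Mc$ over $A$ such
that $\delta(y,M_{j}c_{j})\in r$ for all $j$, and $\psi(x,c_{i})$
$k$-divides over $M_{j}$ for all $i<j$. Let $U_{n}$ be the set of
$r\in Y$ which have a chain of length $n$. It is invariant and open in
$Y$, so by minimality it is either empty or equal to $Y$.

We show by induction that $U_{n}=Y$. The case $n=0$ is trivial. If
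$U_{n}=Y$, then by compactness there is a small set $F\supseteq A$ which
contains a chain of length $n$ for every $r\in Y$. By
Remark~\ref{rem:kdiv}(2) there is $\sigma\in\Aut(\C/A)$ such that
$\psi(x,\sigma(c))$ $k$-divides over $F$. The type $\sigma s\in Y$
contains $\delta(y,\sigma(Mc))$. Placing $\sigma(Mc)$ in front of a chain
for $\sigma s$ inside $F$ gives a chain of length $n+1$. So $U_{n+1}$ is
not empty, and $U_{n+1}=Y$.

Take a chain of length $n$ for $s$, realize $s$ over it, and send the
realization to $N$ by an automorphism over $A$. We get $n$ pairs
$M_{j}c_{j}$ which satisfy $\delta(N,M_{j}c_{j})$ and the required
dividing conditions. Since $n$ and $\delta$ were arbitrary, the lemma
follows by Remark~\ref{rem:kdiv}(1) and compactness.
\end{proof}

\subsection{Applying the previous sections}

\begin{thm}\label{thm:two}
Let $M,N\supseteq A$ be models, with $N$ opposite to $M$. A global type
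forks over $A$ iff it forks over $M$ or over $N$.
\end{thm}

\begin{proof}
Right to left is clear. For the converse, suppose that $p(x)$ forks
neither over $M$ nor over $N$, but contains a formula $\psi(x,c^{*})$
which $k$-divides over $A$.

Let $s$ witness that $N$ is opposite to $M$. Take
$N'\models s|_{Mc^{*}}$ and $\sigma\in\Aut(\C/M)$ with $\sigma(N')=N$.
Put $c=\sigma(c^{*})$, and replace $s$ by $\sigma s$, which is again a
witness. Now $c\equiv_{M}c^{*}$ and $N\models s|_{Mc}$, so $N\ind_{M}c$.
By left extension there is an $(|M|+|N|+|T|)^{+}$-saturated model
$B\supseteq MN$ with $B\ind_{M}c$. Let
\[
\pi(x,Bc)=p|_{B}\cup\{\psi(x,c)\}.
\]
Since $p|_{B}\cup\{\psi(x,c^{*})\}\subseteq p$, Lemma~\ref{lem:move}
shows that $\pi(x,Bc)$ does not fork over $M$. Extend it to a global type
which does not fork over $M$. The restriction of this type to $B$ is
$p|_{B}$, so by Theorem~\ref{thm:change} it does not fork over $N$. Hence
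$\pi(x,Bc)$ does not fork over $N$.

Let $\seq{M_{j}c_{j}}{j<\omega}$ be given by Lemma~\ref{lem:recur}, and
choose $B_{j}$ with $B_{j}M_{j}c_{j}\equiv_{N}BMc$. By Ramsey,
compactness and Remark~\ref{rem:kdiv}(1), we may assume that
$\seq{B_{j}M_{j}c_{j}}{j<\omega}$ is indiscernible over $N$. By the chain
condition over $N$, there is a global type
\[
p'\supseteq\pi(x,B_{0}c_{0})\cup\pi(x,B_{1}c_{1})
\]
which does not fork over $N$. An automorphism sending $BM$ to
$B_{1}M_{1}$ sends $p|_{B}$ to $p'|_{B_{1}}$, so $p'|_{B_{1}}$ does not
divide over $M_{1}$. Apply Theorem~\ref{thm:change} once more, with
$N,M_{1},B_{1}$ in place of $M,N,B$. It shows that $p'$ does not fork
over $M_{1}$. But $p'$ contains $\psi(x,c_{0})$, which divides over
$M_{1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose a model $M$ with $A\subseteq M\subseteq B$ and $|M|\leq|A|+|T|$.
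By Lemma~\ref{lem:opposite} there is $N\equiv_{A}M$ opposite to $M$.
Being opposite depends only on $\tp(N/M)$, so by saturation we may take
$N\subseteq B$. Then (1) is Theorem~\ref{thm:two}.

In (2), right to left is clear. Suppose that $\varphi(x,b)$ forks over
$A$, and consider
\[
\{\varphi(x,b)\}\cup\{\neg\theta(x)\mid\theta\text{ is over }B
\text{ and divides over }N\}.
\]
If this set does not fork over $M$, extend it to a global type $p$ which
does not fork over $M$. By Theorem~\ref{thm:change}, $p$ does not fork
over $N$, and so by (1) it does not fork over $A$. This contradicts
$\varphi(x,b)\in p$.

Therefore $\varphi(x,b)\wedge\neg\theta(x)$ forks over $M$ for some
finite disjunction $\theta(x)$ of formulas over $B$ which divide over
$N$. By Fact~\ref{fac:CK}(1), $\varphi(x,b)\wedge\neg\theta(x)$ divides
over $M$ and $\theta(x)$ divides over $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:types}]
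Suppose that $\varphi(x,b)$ forks over $A$, and let $\theta$ be as in
Theorem~\ref{thm:general}(2). Both $\varphi(x,b)\wedge\theta(x)$ and
$\varphi(x,b)\wedge\neg\theta(x)$ divide over $A$, and their disjunction
is equivalent to $\varphi(x,b)$. A complete type which contains
$\varphi(x,b)$, and whose domain contains $B$, contains one of them. The
converse implications are trivial.
\end{proof}

\section{Some corollaries}\label{sec:cor}

First, Theorem~\ref{thm:change} has a version over arbitrary sets.

\begin{cor}\label{cor:change}
Let $A\subseteq M\subseteq B$, where $M$ is a model and $B$ is an
$(|M|+|T|)^{+}$-saturated model. If a global type $p$ does not fork over
$M$ and $p|_{B}$ does not divide over $A$, then $p$ does not fork over
$A$.
\end{cor}

\begin{proof}
Choose $N\equiv_{A}M$ inside $B$ and opposite to $M$. Then $p|_{B}$ does
not divide over $N$. Apply Theorems~\ref{thm:change} and~\ref{thm:two}.
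\end{proof}

Both parts of the next corollary were proved in \cite{BYC} for extension
bases. We write $\equiv_{A}^{L}$ for equality of Lascar strong types over
$A$.

\begin{cor}\label{cor:chain}
Let $A$ be any set.
\begin{enumerate}
\item If $\seq{b_{i}}{i<\omega}$ is indiscernible over $A$ and
$\varphi(x,b_{0})$ does not fork over $A$, then
$\{\varphi(x,b_{i})\mid i<\omega\}$ does not fork over $A$.
\item If $c\ind_{A}ab$, $a\ind_{A}bb'$ and $b\equiv_{A}^{L}b'$, then
there is $c'$ with $c'\ind_{A}ab'$, $c'a\equiv_{A}ca$ and
$c'b'\equiv_{A}cb$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): The sequence is indiscernible over some model $M\supseteq A$. Let
$B\supseteq Mb_{0}$ be an $(|M|+|T|)^{+}$-saturated model, and let
$\pi(x,B)$ be a complete type over $B$ which contains $\varphi(x,b_{0})$
and does not fork over $A$. By Ramsey and compactness there are $B_{i}$
such that $B_{i}b_{i}\equiv_{M}Bb_{0}$ and $\seq{B_{i}b_{i}}{i<\omega}$
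is indiscernible over $M$. By the chain condition over $M$, the set
$\bigcup_{i}\pi(x,B_{i})$ extends to a global type $p$ which does not
fork over $M$. This type contains every $\varphi(x,b_{i})$. As
$p|_{B_{0}}=\pi(x,B_{0})$ does not divide over $A$,
Corollary~\ref{cor:change} shows that $p$ does not fork over $A$.

(2): The proof of \cite[Theorem 3.3]{BYC} deduces this statement from
(1), and makes no other use of its hypothesis on $A$.
\end{proof}

Let $G$ be a group definable over a model $M_{0}$. A global type on $G$
is \emph{strongly $f$-generic} over $M_{0}$ if none of its left
translates forks over $M_{0}$.

\begin{cor}\label{cor:groups}
There is $g\in G$ such that a global type $p$ on $G$ is strongly
$f$-generic over $M_{0}$ iff neither $p$ nor $gp$ forks over $M_{0}$.
\end{cor}

\begin{proof}
We use the standard device of adding a torsor (see \cite{HP,MOS}). Name
the elements of $M_{0}$, and add a sort $P$ with a regular right action
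of $G$ and no other structure. The new theory is interpretable in the old
one, so it is $\NTPT$. For $o\in P$, the set $M_{o}=M_{0}\cup oG(M_{0})$
is a model, and all its conjugates over $M_{0}$ have this form.

Naming a point of $P$ makes $P$ a definable copy of $G$, and adds no
structure to the old sorts. So, for a fixed $o\in P$, the map
$x\mapsto ox$ sends a global type $p$ on $G$ to a global type $op$ on
$P$, and $op$ forks over $M_{oh^{-1}}$ iff $hp$ forks over $M_{0}$ in the
old theory. Take $A=M_{0}$ in the new theory. By
Lemma~\ref{lem:opposite}, some $M_{og^{-1}}$ is opposite to $M_{o}$. If
neither $p$ nor $gp$ forks over $M_{0}$, then by Theorem~\ref{thm:two}
the type $op$ does not fork over $A$. Hence it forks over no
$M_{oh^{-1}}$, as required. The converse is trivial.
\end{proof}

\section{Optimality of results}\label{sec:opt}

\subsection{Example 1}

This is a discrete version of the classical circular order example. It
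shows that in Corollary~\ref{cor:types} it is not enough for $B$ to be a
model containing $A$.

Let $B$ be $\mathbb{Z}$ with only the circular order $C(x,y,z)$ induced
by $<$. Its theory is dependent, and it eliminates quantifiers once the
successor and predecessor functions are added. In $\C$, all pairs $(a,b)$
for which both arcs $C(a,x,b)$ and $C(b,x,a)$ are infinite have the same
type. There are infinitely many disjoint arcs of this kind, so each of
them divides over $\emptyset$. Two such arcs and their endpoints cover
$\C$. Hence $x=x$ forks over $\emptyset$.

Every definable subset of $B$ is finite or cofinite. So the cofinite sets
form a complete type over $B$. It forks over $\emptyset$, since $x=x$
does. It does not divide over $\emptyset$, since the conjugates of a
cofinite set are cofinite.

\subsection{Example 2}

One might hope that a single dividing formula is enough whenever the
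tuples involved have non-forking types over $A$. We give a dependent
theory in which $\tp(a/A\delta)$ forks and does not divide over $A$,
although $\tp(a\delta/A)$ has a global $A$-invariant extension.

Let $K$ be a monster model of the theory of real closed fields with a
proper convex valuation ring $\mathcal{O}$ (see \cite{CD}). Let $v$ be
the valuation, $\Gamma$ the value group and $\mathbf{k}$ the residue
field. The theory is dependent, and $\Gamma$ is a stably embedded pure
divisible ordered abelian group. For $z\in K^{2}$ put
$v(z)=\min(v(z_{1}),v(z_{2}))$. A \emph{ball of radius $\gamma$} is a set
$\{z\mid v(z-w)\geq\gamma\}$. A ball which does not contain $0$ has a
\emph{direction} in the circle $\mathbb{P}^{1}(\mathbf{k})$. It is the
line spanned by the residue of $z/\lambda$, for any $z$ in the ball and
any $\lambda\in K$ with $v(\lambda)=v(z)$.

The group $G=K^{2}\rtimes\operatorname{SL}_{2}(\mathcal{O})$ acts on
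$K^{2}$ and preserves balls and their radii. Add a torsor $P$ for $G$ as
in Corollary~\ref{cor:groups}. We work with imaginaries, and consider
balls in the plane $E=(P\times K^{2})/G$. A point $o\in P$ identifies $E$
with $K^{2}$. In these coordinates, the automorphisms fixing $K$
pointwise act on $E$ exactly as $G$ does.

Let $A\prec K$ be a small model of the theory of the valued field. Choose
$\gamma<\Gamma(A)$, and $\delta$ with $\delta<n\gamma$ for all
$n<\omega$. These conditions determine $\tp(\gamma\delta/Ao)$. Let $a$ be
the ball in $E$ of radius $\gamma$ around $0$.

\begin{itemize}
\item $\tp(a\delta/A)$ has a global $A$-invariant extension. It says that
the radius $\gamma'$ of the ball is below $\Gamma(K)$, that the ball
contains all points of $E$ in the monster model, and that the second
coordinate is below every $n\gamma'$.
\item $\tp(a/A\delta)$ does not divide over $A$. Given
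$\delta_{i}\equiv_{A}\delta$ for $i<\omega$, by compactness there is
$\gamma'<\Gamma(A)$ with $\delta_{i}<n\gamma'$ for all $i,n$. The ball
$a'$ of radius $\gamma'$ around $0$ satisfies
$a'\delta_{i}\equiv_{A}a\delta$ for all $i$.
\item $\tp(a/A\delta)$ forks over $A$. It says that $x$ is a ball of
radius $>\delta$. The set of such balls which contain $0$ divides over
$A$, as we see by translating it by vectors $w_{i}$ with
$v(w_{i}-w_{j})<\delta$ for $i\neq j$. For the remaining balls, cover
$\mathbb{P}^{1}(\mathbf{k})$ by two proper closed arcs. Each arc has
infinitely many disjoint images under
$\operatorname{SL}_{2}(\mathbf{k})$, and
$\operatorname{SL}_{2}(\mathcal{O})$ maps onto
$\operatorname{SL}_{2}(\mathbf{k})$. So for each arc, the set of balls
with direction in it divides over $A$.
\end{itemize}

\subsection{Example 3}

Without $\NTPT$ there may be no bound on the number of dividing formulas,
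even over a model. We elaborate on an example of Kruckman and Ramsey
\cite{KrR}, who showed that generic functions give a formula which forks
and does not divide.

Let the language consist of function symbols $f_{i}$ of arity $i+1$, for
$i<\omega$, and let $T$ be the model completion of the empty theory. It
eliminates quantifiers and is $\operatorname{NSOP}_{1}$ (see \cite{KrR}).
Fix a model $M$ and $n\geq2$, and choose elements
$b_{i}\notin\acl(Mb_{<i})$ for $i<n$. The formula $f_{i}(x,b_{<i})=b_{i}$
divides over $Mb_{<i}$. So
\[
\varphi(x)=\bigvee_{i<n}f_{i}(x,b_{<i})=b_{i}
\]
forks over $M$. We claim that it is not covered by $n-1$ formulas
dividing over $M$.

Suppose that $\varphi(x)\vdash\bigvee_{l<n-1}\chi_{l}(x,c)$, where $c$
enumerates a substructure containing $Mb_{<n}$, and $\chi_{l}$ is
inconsistent along an $M$-indiscernible sequence $I_{l}$ in $\tp(c/M)$.
For each $l$, there is at most one $i$ such that $b_{<i}$ is constant
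along $I_{l}$ while $b_{i}$ is not. Fix $i<n$ for which this happens for
no $l$.

Extend the structure $c$ by one point $a$. Put $f_{i}(a,b_{<i})=b_{i}$,
and let all other new values of the functions be $a$. This describes a
complete type $r(x,c)$ containing $\varphi(x)$, and hence containing some
$\chi_{l}(x,c)$. Write $I_{l}=\seq{c^{j}}{j<\omega}$. Extend the
structure generated by $I_{l}$ by one point $a$ in the same way, putting
$f_{i}(a,b_{<i}^{j})=b_{i}^{j}$ for all $j$.

If $b_{<i}^{j'}$ lies in $c^{j}$ for some $j\neq j'$, then by
indiscernibility $b_{<i}$ is constant along $I_{l}$, and by the choice of
$i$ so is $b_{i}$. Therefore the extension is well defined, and $a$
realizes $r(x,c^{j})$ for every $j$. This contradicts the choice of
$I_{l}$.

\section{Further remarks}

The idea of using two models was suggested by a theorem of Hanson
\cite{Han22}, which builds on work of Wagner. It implies that in any
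theory, every set $A$ is contained in models $M,N$ such that $\Aut(\C/M)$
and $\Aut(\C/N)$ generate the group of Lascar strong automorphisms over
$A$. In a dependent theory, non-forking global types are exactly the
Lascar invariant ones. So for dependent theories, Theorem~\ref{thm:main}
can also be deduced from Hanson's theorem together with \cite{CK}. That
route is closed in every other $\NTPT$ theory, since by
\cite[Section 4]{CK} non-forking then differs from Lascar invariance.

The use of minimal flows and almost periodic types in model theory goes
back to Newelski \cite{New}.

\section{Questions and remarks}

\begin{enumerate}
\item Let $T$ be $\NTPT$, and suppose that a global type forks over
neither of the models $M$ and $N$. Is it true that it forks over no
$N'\equiv_{M}N$? This holds in dependent theories. A positive answer
would show that every pair of models given by Hanson's theorem satisfies
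the conclusion of Theorem~\ref{thm:two}.
\item How much saturation does Corollary~\ref{cor:types} need? Is it
enough that $B$ realizes all types over $A$ in finitely many variables?
\end{enumerate}

\end{document}
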